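\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hab}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Quantum modularity implies a strange identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strange identity relates an element of the Habiro ring to a partial theta series at roots of unity, and it shows that this element is a quantum modular form. We prove the converse. Every element of the Habiro ring which is quantum modular of half-integral weight, with smooth period functions and a congruence multiplier, satisfies a strange identity. In particular, only the weights $1/2$ and $3/2$ occur, and the only cusp forms of half-integral weight whose Eichler integrals lie in the Habiro ring are unary theta series.
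\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
The \emph{Habiro ring} \cite{Ha1} is the completion
\begin{equation*}
\Hab = \varprojlim_n \Z[q]/((q)_n), \qquad (q)_n = (1-q)(1-q^2)\cdots(1-q^n).
\end{equation*}
Its elements are the sums $\sum_{n \geq 0} P_n(q)(q)_n$ with $P_n \in \Z[q]$. Such a sum need not converge on any open set, but it has a value and a Taylor expansion at every root of unity. The ring contains the Kashaev invariant of every knot \cite{Hu-Le1} and the unified Witten--Reshetikhin--Turaev invariant of every integral homology sphere \cite{Ha2}.

Its best known element is Kontsevich's series $F(q) = \sum_{n \geq 0}(q)_n$, for which Zagier \cite{Za1} proved the \emph{strange identity}
\begin{equation} \label{Zagierstrange}
\sum_{n \geq 0} (q)_n \ ``=" \ -\frac{1}{2}\sum_{n \geq 1} n \leg{12}{n} q^{(n^2-1)/24}.
\end{equation}
We write $``="$ when, on setting $q = \zeta e^{-t}$ for a root of unity $\zeta$, the Taylor series of the left side in $t$ is the asymptotic expansion of the right side as $t \to 0^+$. Put $e(x) = e^{2\pi i x}$ and $\varphi(x) = e(x/24)F(e(x))$ for $x \in \Q$. Zagier deduced from \eqref{Zagierstrange} that
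\begin{equation*}
\varphi(x) + (ix)^{-3/2}\varphi(-1/x)
\end{equation*}
is the restriction of a smooth function on $\R$. This became one of the basic examples of a \emph{quantum modular form} \cite{Za2}.

Lawrence and Zagier \cite{La-Za1} found the same behavior in weight $1/2$ for the Poincar\'e sphere. Hikami \cite{Hi1} extended \eqref{Zagierstrange} to an infinite family, and Lovejoy \cite{Lo1} derived Hikami's identities and many new ones from Bailey pairs. See \cite{Go-Os1,Lo-Os-St1} for further examples. In all of this work one first relates a $q$-hypergeometric series to a partial theta series, and quantum modularity is a consequence.

Partial theta series, however, are very special among quantum modular forms. Bringmann and Rolen \cite{Br-Ro1} showed that the Eichler integral of \emph{any} cusp form of half-integral weight is quantum modular, and most cusp forms have nothing to do with unary theta series. One may therefore ask whether the Bailey machinery, or any other source of elements of $\Hab$, can reach the remaining quantum modular forms. This is part of the question, raised in \cite{Gu-Ke-Ro1}, of what the general structure of strange identities should be. Here we show that the answer is no: quantum modularity itself forces a strange identity.

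To state the result we fix some definitions. Let $w \in \frac12 + \Z$. A \emph{multiplier} of weight $w$ is a family of unitary matrices $v(\gamma)$, indexed by $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \SL_2(\Z)$, such that
\begin{equation} \label{slash}
(\Phi|\gamma)(x) = v(\gamma)^{-1}(cx+d)^{-w}\Phi(\gamma x)
\end{equation}
is an action of $\mathrm{PSL}_2(\Z)$ on vector-valued functions on the lower half-plane. Here $-\pi \leq \arg(cx+d) < \pi$, and we extend the factor $(cx+d)^{-w}$ to real $x$ by continuity. We call $v$ a \emph{congruence multiplier} if on some $\Gamma(N_0)$ with $4 \mid N_0$ it is the scalar $\leg{c}{d}$, in the notation of \cite{Sh1}. The eta and theta multipliers and the Weil representations are of this kind. Let $S = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ and $T = \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$. A \emph{quantum modular form} of weight $w$ is a vector-valued function $\Phi$ on $\Q$ such that $\Phi|T = \Phi$ and each period function
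\begin{equation*}
h_\gamma = \Phi - \Phi|\gamma
\end{equation*}
extends from $\Q \setminus \{\gamma^{-1}\infty\}$ to a $C^\infty$ function on $\R$.

Since many $q$-hypergeometric series have denominators, we also allow a larger ring. For $m \geq 1$ let $\Hab_m$ be the inverse limit of the rings $\Z[1/m][q]/(P)$, where $P$ runs over all products of cyclotomic polynomials with indices prime to $m$. Thus $\Hab_1 = \Hab$, and for example $\sum_{n \geq 0} (q)_n/(-q;q)_n$ lies in $\Hab_2$. We say that $F \in \Hab_m$ is \emph{quantum modular of weight $w$} if there are $\alpha \in \Q$ and a quantum modular form $\Phi$ of weight $w$, with congruence multiplier, whose first component satisfies
\begin{equation*}
\Phi_1(x) = e(\alpha x)F(e(x))
\end{equation*}
for all $x \in \Q$ with denominator prime to $m$. Nothing is assumed about the other components. Using the upper half-plane in \eqref{slash} amounts to replacing $F(q)$ by $F(q^{-1})$.

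\begin{theorem} \label{main}
Let $F \in \Hab_m$ be nonzero and quantum modular of weight $w \in \frac12+\Z$. Assume that $w > 0$ or $m=1$. Then $w = \nu + \frac12$ with $\nu \in \{0,1\}$, and at all roots of unity of order prime to $m$ we have a strange identity
\begin{equation} \label{general}
F(q) \ ``=" \ \sum_{i=1}^r \sum_{n \geq 1} n^{\nu}\chi_i(n)q^{\beta_i n^2 - \alpha}.
\end{equation}
Here the $\beta_i$ are positive rational numbers, and each $\chi_i$ is a periodic function, odd if $\nu = 0$ and even if $\nu=1$, which vanishes unless $\beta_in^2 - \alpha \in \Z$.
\end{theorem}

Together with the known implication in the other direction, this gives a characterization.

\begin{corollary} \label{iff}
An element of the Habiro ring is quantum modular of half-integral weight if and only if it satisfies a strange identity of the form \eqref{general}.
\end{corollary}

In particular, the problem posed in \cite{Lo1} of finding strange identities for further partial theta series is the same, within $\Hab$, as the problem of finding all of its quantum modular forms of half-integral weight. The corollary also applies to the quantum invariants of knots and homology spheres mentioned above.

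The main arithmetic step is the following result. By a \emph{unary theta series} of weight $3/2$ we mean a series $\sum_{n \geq 1} n\psi(n)q^{tn^2}$, where $\psi$ is an odd Dirichlet character and $t$ is a positive integer.

\begin{theorem} \label{onlytheta}
Let $f = \sum_{n \geq 1} a(n)q^n$ be a cusp form of weight $3/2$ on $\Gamma_1(N)$. Suppose that the radial limits of $\sum_{n \geq 1} a(n)n^{-1/2}q^n$ at the roots of unity of order prime to $m$ are the values of a complex linear combination of elements of $\Hab_m$. Then $f$ is a linear combination of unary theta series.
\end{theorem}

These radial limits are additively twisted $L$-values, and our proof needs no information about their transcendence. We show instead that integrality in the Habiro ring forces the Hecke eigenvalues to satisfy $\lambda_p^2 \equiv 1 \pmod p$. This holds for theta series, where $\lambda_p = \pm(p+1)$, but it is incompatible with the Galois representation of a cuspidal Shimura lift.

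The paper is arranged as follows. In Section 2 we reduce quantum modular forms of positive weight to Eichler integrals. Section 3 treats Hecke operators and proves Theorem \ref{onlytheta}. In Section 4 we pass from an equality of values to an equality of asymptotic expansions. Theorem \ref{main} and Corollary \ref{iff} are proved in Section 5, and Section 6 contains some remarks on the hypotheses.

\section{Quantum modular forms and Eichler integrals}
Throughout, $k = 2-w$ and $v$ is a congruence multiplier of weight $w$. The letter $z$ denotes a point of the upper half-plane, $y = \operatorname{Im} z$, and in powers of $cz+d$ and $z-x$ we take $-\pi < \arg \leq \pi$. For $x$ in the lower half-plane and any real $\kappa$ we have
\begin{equation} \label{kernel}
(\gamma z - \gamma x)^{\kappa} = (z-x)^{\kappa}(cz+d)^{-\kappa}(cx+d)^{-\kappa},
\end{equation}
since the ratio of the two sides is constant and equals $1$ at $x = \bar z$. Hence $v(\gamma)(cz+d)^k$ is a factor of automorphy on the upper half-plane. If $f$ is a vector-valued cusp form for this factor, its \emph{Eichler integral} is
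\begin{equation*}
\Phi_f(x) = \int_x^{i\infty} f(z)(z-x)^{-w}\,dz \qquad (x \in \Q).
\end{equation*}
By \eqref{kernel},
\begin{equation} \label{period}
(\Phi_f - \Phi_f|\gamma)(x) = \int_{\gamma^{-1}\infty}^{i\infty} f(z)(z-x)^{-w}\,dz.
\end{equation}
The right side is smooth on $\R$ because $f$ decays exponentially at the cusps. So $\Phi_f$ is a quantum modular form of weight $w$, as in \cite{Br-Ro1,La-Za1,Za1}. We call a function $E$ on $\Q$ \emph{modular} if $E|\gamma = E$ on $\Q \setminus \{\gamma^{-1}\infty\}$ for all $\gamma$.

\begin{proposition} \label{structure}
If $w>0$, then every quantum modular form of weight $w$ is of the form $\Phi_f + E$, where $f$ is a cusp form of weight $2-w$ and $E$ is modular. In particular $f=0$ if $w > 2$.
\end{proposition}

This is a version of the Eichler--Shimura isomorphism. For holomorphic period functions see Knopp and Mawi \cite{Kn-Ma1} and Bruggeman, Choie and Diamantis \cite{Br-Ch-Di1}. Our period functions are only smooth, so we give a direct proof. It combines a continuous function of the type studied by Bettin and Drappeau \cite{Be-Dr1}, a Poisson transform as in Lewis and Zagier \cite{Le-Za1}, and the Stokes argument of Bruinier and Funke \cite{Br-Fu1}.

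Let $\Phi$ be a quantum modular form of weight $w>0$. The function $h_\gamma$ depends only on $\gamma^{-1}\infty$, so for $r,s \in \Q \cup \{\infty\}$ we may define
\begin{equation*}
\{\gamma^{-1}\infty,\infty\} = h_\gamma, \qquad \{r,s\} = \{r,\infty\} - \{s,\infty\}.
\end{equation*}
The relation $h_{\delta\gamma} = h_\delta|\gamma + h_\gamma$ gives
\begin{equation} \label{equivariance}
\{r,s\}|\gamma = \{\gamma^{-1}r,\gamma^{-1}s\}.
\end{equation}
In particular $\{r,s\}|S$ is smooth at $0$, so that $x^w\{r,s\}(x)$ is a smooth function of $1/x$ near $\infty$. Put
\begin{equation*}
\Psi(r) = \lim_{x \to +\infty} x^w\{r,\infty\}(x) \qquad (r \in \Q).
\end{equation*}
By \eqref{equivariance} we have $\Psi(r+1) = v(T)\Psi(r)$. The function $h = h_S = \{0,\infty\}$ satisfies $h|S = -h$, and hence
\begin{equation} \label{hbound}
|h(x)| + |xh'(x)| \ll (1+|x|)^{-w}.
\end{equation}

\begin{lemma} \label{Psilemma}
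The function $\Psi$ extends to a bounded continuous function on $\R$. For rational $r<s$ and real $x \notin [r,s]$,
\begin{equation} \label{stieltjes}
\{r,s\}(x) = -\int_r^s (x-t-i0)^{-w}\,d\Psi(t).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $r$ and $s$ are Farey neighbors, with denominators $c$ and $a$. Choose $\delta \in \SL_2(\Z)$ with $\delta r = \infty$, $\delta s = 0$ and lower left entry $c$. Then $\{r,s\} = -h|\delta$, that is,
\begin{equation*}
\{r,s\}(x) = -v(\delta)^{-1}c^{-w}(x-r-i0)^{-w}\,h\left(\pm\frac{a}{c}\cdot\frac{x-s}{x-r}\right).
\end{equation*}
Letting $x \to +\infty$ gives $\Psi(r) - \Psi(s) = -v(\delta)^{-1}c^{-w}h(\pm a/c)$. By \eqref{hbound} and the mean value theorem we obtain
\begin{equation} \label{farey1}
|\Psi(r) - \Psi(s)| \ll (a+c)^{-w}
\end{equation}
and, for $|x-r| \geq 2|r-s|$,
\begin{equation} \label{farey2}
\{r,s\}(x) = (x-r-i0)^{-w}\left(\Psi(r) - \Psi(s) + O\left((a+c)^{-w}\frac{|r-s|}{|x-r|}\right)\right).
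\end{equation}

Consecutive convergents of a continued fraction are Farey neighbors, and their denominators grow at least geometrically. So if $r$ is a convergent of $t \in \Q$ and the next convergent has denominator $Q$, then \eqref{farey1} gives $|\Psi(t) - \Psi(r)| \ll Q^{-w}$. Now let $t$ tend to a real number $t_0$. If $t_0$ is irrational, then $t$ shares more and more convergents with $t_0$. If $t_0$ is rational and $t \neq t_0$, then $t_0$ is eventually a convergent of $t$ and the next denominator tends to infinity. Thus $\Psi(t)$ has a limit in both cases, and in the second case it is $\Psi(t_0)$. Hence $\Psi$ extends continuously, and it is bounded since $|\Psi|$ is periodic.

For \eqref{stieltjes}, divide $[r,s]$ by the Farey fractions of order $Q$. Adjacent fractions have $a+c > Q$. Summing \eqref{farey2} over the subintervals gives a Riemann--Stieltjes sum for the integral, with total error $O(Q^{-w})$. Now let $Q \to \infty$.
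\end{proof}

\begin{lemma} \label{holomorphic}
The function $\Psi$ is the boundary value of a holomorphic function on the upper half-plane, whose derivative is a cusp form of weight $k$.
\end{lemma}

\begin{proof}
Let $r<s$ be rational with $0 \notin [r,s]$. Evaluating $\{Sr,Ss\} = \{r,s\}|S$ at $\infty$ gives
\begin{equation*}
\Psi(-1/r) - \Psi(-1/s) = v(S)^{-1}\{r,s\}(0).
\end{equation*}
Since $S^2$ acts trivially we have $v(S)^2 = e^{\pi i w}$, while $(-t-i0)^{-w} = e^{\pi i w}(t+i0)^{-w}$. So \eqref{stieltjes} shows that
\begin{equation} \label{invariance}
d\Psi(-1/t) = v(S)(t+i0)^{-w}\,d\Psi(t) \qquad (t \neq 0).
\end{equation}

Using principal branches, define
\begin{equation*}
u(z) = y^{1-k}\int_{\R} \frac{(t-\bar z)^{k-1}}{t-z}\,d\Psi(t), \qquad g(z) = \int_{\R} (t-z)^{-w}\,d\overline{\Psi(t)}.
\end{equation*}
Both integrands are $O(|t|^{-w})$ with derivative $O(|t|^{-w-1})$. Integrating by parts, we see that the integrals converge and that
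\begin{equation} \label{ugbounds}
u(z) \ll y^{-1}, \qquad g(z) \ll y^{-w}.
\end{equation}
Clearly $u(z+1) = v(T)u(z)$. By \eqref{kernel} and \eqref{invariance}, the substitution $t \mapsto -1/t$ gives $u(-1/z) = v(S)z^ku(z)$. To justify it, substitute on $\varepsilon \leq |t| \leq 1/\varepsilon$ and note that the omitted parts tend to $0$ with $\varepsilon$, since $\Psi$ is bounded and continuous. Thus $u$ transforms with the factor $v(\gamma)(cz+d)^k$.

Differentiation under the integral sign gives
\begin{equation*}
\frac{\partial u}{\partial \bar z} = \frac{i(1-k)}{2}\,y^{-k}\,\overline{g(z)}.
\end{equation*}
So the holomorphic function $g$ transforms with the factor $\overline{v(\gamma)}(cz+d)^{w}$, and the form $\sum_j u_jg_j\,dz$ is invariant. Its exterior derivative is a nonzero constant multiple of $y^{-k}|g|^2\,dz \wedge d\bar z$. Apply Stokes' theorem to the standard fundamental domain truncated at height $Y$. The paired sides cancel, and by \eqref{ugbounds} the top contributes $O(Y^{-1-w})$. Hence $g = 0$.

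The function $\Psi$ has period $N_0$. Let $\widehat\Psi(n)$, for $n \in N_0^{-1}\Z$, be its Fourier coefficients. The Fourier transform of $(t - \bar z)^{-w}$ gives
\begin{equation*}
\overline{g(z)} = C_w\sum_{n<0}|n|^w\,\widehat\Psi(n)e(n\bar z)
\end{equation*}
with a constant $C_w \neq 0$. So $\widehat\Psi(n) = 0$ for $n<0$, and $\Psi(z) = \sum_{n \geq 0}\widehat\Psi(n)e(nz)$ is a holomorphic extension of $\Psi$. The residue theorem now gives $u(z) = 2\pi i(2i)^{k-1}\Psi'(z)$. Therefore $\Psi'$ is a cusp form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Put $f = -e^{\pi i w}\Psi'$. By \eqref{period}, the symbol $\{r,s\}$ belonging to $\Phi_f$ is $\int_r^s f(z)(z-x)^{-w}\,dz$. Multiplying by $x^w$ and letting $x \to +\infty$ gives
\begin{equation*}
e^{-\pi i w}\int_r^s f(z)\,dz = \Psi(r) - \Psi(s).
\end{equation*}
So for the quantum modular form $E = \Phi - \Phi_f$ the function $\Psi$ is constant. By \eqref{stieltjes}, the symbol $\{0,1\}$ of $E$ vanishes outside $[0,1]$. By \eqref{equivariance}, its period function $h = \{0,\infty\}$ then vanishes on one of the two half-lines, and $h|S = -h$ shows that it vanishes on the other. Since $S$ and $T$ generate $\SL_2(\Z)$, all period functions of $E$ are zero.
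\end{proof}

\section{Hecke operators and the Habiro ring}
We now work with scalar functions. Let $4 \mid N$, and let $S_k(N)$ be the space of cusp forms of weight $k$ on $\Gamma_1(N)$ in the sense of \cite{Sh1}. For $f = \sum a(n)e(nz) \in S_k(N)$ and $x \in \Q$, the series $\sum a(n)e(nx)n^{-s}$ continues to an entire function, and we put
\begin{equation*}
\widetilde f(x) = \sum_{n \geq 1} a(n)e(nx)n^{-s}\,\Big|_{s = 1-w}.
\end{equation*}
By the Mellin transform, $\widetilde f$ is a nonzero constant multiple of the Eichler integral of $f$, and $\widetilde f(x)$ is the radial limit of $\sum a(n)n^{w-1}q^n$ at $q = e(x)$. Let $\mathcal{E}_w(N)$ be the space of functions $E\colon \Q \to \C$ with
\begin{equation*}
E(\gamma x) = \leg{c}{d}(cx+d)^wE(x) \qquad (\gamma \in \Gamma_1(N),\ \gamma x \neq \infty).
\end{equation*}
Write $\den(x)$ for the denominator of $x$, and let $X$ be the set of $x \in \Q$ with $\den(x)$ prime to $mN$.

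\begin{lemma} \label{Elemma}
The space $\mathcal{E}_w(N)$ is finite-dimensional. For $E \in \mathcal{E}_w(N)$, the function $\den(x)^{-w}E(x)$ takes only finitely many values.
\end{lemma}

\begin{proof}
The group $\Gamma_1(N)$ has finitely many cusps, and $|cx+d| = \den(\gamma x)/\den(x)$. So along an orbit, $\den(x)^{-w}E(x)$ changes only by fourth roots of unity.
\end{proof}

\begin{lemma} \label{injective}
Let $w>0$, $f \in S_k(N)$ and $E \in \mathcal{E}_w(N)$. If $\widetilde f + E$ vanishes on $X$, then $f=0$.
\end{lemma}

\begin{proof}
The set $X$ is dense in $\R$ and stable under $\Gamma_1(mN)$. Choose $\gamma$ in this group with $r = \gamma^{-1}\infty \neq \infty$. By \eqref{period}, the integral $\int_r^{i\infty}f(z)(z-x)^{-w}\,dz$ vanishes for $x \in X$, hence for all real $x$. Its asymptotic expansion as $x \to +\infty$ shows that $\int_0^\infty f(r+iy)y^j\,dy = 0$ for all $j \geq 0$. Since $f(r+iy)$ decays exponentially, its Laplace transform is analytic near the origin, and so it vanishes identically.
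\end{proof}

Let $\mathcal{P}$ be the space of periodic functions $\psi\colon \Z \to \C$ with period prime to $mN$. It has as a basis the functions $n \mapsto e(nx)$ for $x \in X/\Z$. So a function $\varphi$ on $X/\Z$ is the same as a linear functional $\mu_\varphi$ on $\mathcal{P}$, via
\begin{equation*}
\mu_\varphi\big(n \mapsto e(nx)\big) = \varphi(x).
\end{equation*}
We call $\varphi$ \emph{integral} if $\mu_\varphi(\psi) \in \Z[1/m]$ for every integer-valued $\psi \in \mathcal{P}$.

For $F \in \Hab_m$ and integers $a$ and $M \geq 1$, the function $\varphi(x) = e(ax)F(e(Mx))$ is integral. Indeed, if $\psi$ has period $n_0$, then $q^aF(q^M)$ is congruent modulo $q^{n_0}-1$ to a polynomial $\sum b_nq^n$ over $\Z[1/m]$, and $\mu_\varphi(\psi) = \sum b_n\psi(n)$. Theorem \ref{onlytheta} is therefore the case $E=0$ of the next result.

\begin{proposition} \label{heckeprop}
Let $f \in S_{3/2}(N)$ and $E \in \mathcal{E}_{1/2}(N)$. If the restriction of $\widetilde f + E$ to $X$ is a complex linear combination of integral functions, then $f$ is a linear combination of unary theta series.
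\end{proposition}

Let $U \subset S_{3/2}(N)$ be the subspace spanned by unary theta series. We use the following known facts.
\begin{itemize}
\item[($i$)] For a prime $p \equiv 1 \pmod N$, the Hecke operator $T(p^2)$ on $S_{3/2}(N)$ replaces $a(n)$ by $a(p^2n) + \leg{n}{p}a(n) + p\,a(n/p^2)$ \cite[Theorem 1.7]{Sh1}.
\item[($ii$)] The Hecke operators preserve $U$ and its orthogonal complement. The complement has a basis of eigenforms, and by the Shimura correspondence the eigenvalues $\lambda_p$ of each one, for $p \nmid N$, are those of a \emph{cuspidal} newform of weight $2$ whose character is defined modulo $N$ \cite{Ci1,Sh1,St1}.
\item[($iii$)] These $\lambda_p$ are integers of a number field $K$, and all their conjugates have absolute value at most $2\sqrt p$ \cite{De1}. For a prime $\ell$ there is a continuous representation $\rho\colon \mathrm{Gal}(\overline{\Q}/\Q) \to \mathrm{GL}_2(\overline{\Q}_\ell)$, unramified at almost all primes, for which $\mathrm{Frob}_p$ has trace $\lambda_p$ and determinant $p$ for almost all $p \equiv 1 \pmod N$ \cite[Chapter 9]{Di-Sh1}.
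\end{itemize}
Hecke operators on quantum modular forms were considered by Lee \cite{Le1}. What matters here is that they preserve integrality.

\begin{proof}[Proof of Proposition \ref{heckeprop}]
For a prime $p \equiv 1 \pmod{mN}$ define
\begin{equation} \label{hecke1}
(\mathcal{T}_p\varphi)(x) = \frac1p\sum_{j \bmod p^2}\varphi\left(\frac{x+j}{p^2}\right) + \frac{1}{\sqrt p}\sum_{j \bmod p}\leg{j}{p}\varphi\left(x+\frac jp\right) + \varphi(p^2x).
\end{equation}
Since $p \equiv 1 \pmod 4$, the evaluation of the quadratic Gauss sum turns this into
\begin{equation} \label{hecke2}
\mu_{\mathcal{T}_p\varphi}(\psi) = p\,\mu_\varphi\big(\psi(n/p^2)\big) + \mu_\varphi\Big(\leg{n}{p}\psi(n)\Big) + \mu_\varphi\big(\psi(p^2n)\big),
\end{equation}
where $\psi(n/p^2) = 0$ if $p^2 \nmid n$. So the $\mathcal{T}_p$ commute with each other and preserve integral functions.

We have $\mu_{\widetilde f}(\psi) = \sum a(n)\psi(n)n^{-s}|_{s=1/2}$. Comparing \eqref{hecke2} with ($i$) shows that $\mathcal{T}_p\widetilde f$ is the function attached to $f|T(p^2)$. Also, \eqref{hecke1} is $p$ times the double coset operator $T(p^2)$ of weight $1/2$, written out with its usual upper triangular representatives \cite[\S1]{Sh1}, \cite[\S IV.3]{Ko1}. Right multiplication by $\Gamma_1(N)$, lifted by the theta multiplier, permutes the corresponding cosets. The coefficients in \eqref{hecke1} are real, so it does not matter from which half-plane the automorphy factor is continued to $\R$. Hence $\mathcal{T}_p$ preserves $\mathcal{E}_{1/2}(N)$.

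Let $W$ be the space of functions on $X$ which have the form $\widetilde f + E$ and are linear combinations of integral functions. It is finite-dimensional and stable under the $\mathcal{T}_p$. By Lemma \ref{injective}, sending $\widetilde f + E$ to $f$ gives a well-defined Hecke-equivariant map $W \to S_{3/2}(N)/U$. We must show that this map is zero.

Suppose that it is not. Then one of the systems of eigenvalues $(\lambda_p)$ in ($ii$) occurs in a quotient of $W$. Since the operators commute, it also occurs in $W$. So there is a nonzero $\varphi \in W$ with $\mathcal{T}_p\varphi = \lambda_p\varphi$ for all $p \equiv 1 \pmod{mN}$. Choose the indicator function $\psi \in \mathcal{P}$ of a residue class modulo some $n_0$ with $\mu_\varphi(\psi) \neq 0$. On integer-valued functions, $\mu_\varphi$ takes values in a finitely generated $\Z[1/m]$-module. Composing it with a suitable $K$-linear map $\C \to K$, we obtain an additive map $\mu$ from the integer-valued functions in $\mathcal{P}$ to $\mathcal{O}_K[1/m]$ such that $\mu(\psi) \neq 0$ and $\mu$ satisfies the same eigenvalue relations.

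Put $D = mNn_0$. Let $p \equiv 1 \pmod D$ be so large that it is unramified in $K$ and prime to $\mu(\psi)$, and let $\mathfrak p$ be any prime of $K$ above $p$. Write $\psi = \psi_+ + \psi_- + \psi_0$, where the three terms are supported on the $n$ with $\leg{n}{p} = 1$, $-1$ and $0$. Then $\psi_\pm(p^2n) = 0$ and $\psi_0(p^2n) = \psi(n)$, so \eqref{hecke2} gives
\begin{equation*}
\lambda_p\,\mu(\psi_\pm) \equiv \pm\mu(\psi_\pm), \qquad \lambda_p\,\mu(\psi_0) \equiv \mu(\psi) \pmod{\mathfrak p}.
\end{equation*}
If $\lambda_p \not\equiv \pm1$, then $\mu(\psi_\pm) \equiv 0$. This gives $\mu(\psi_0) \equiv \mu(\psi)$ and hence $(\lambda_p - 1)\mu(\psi) \equiv 0$, which is false. Therefore
\begin{equation*}
\lambda_p^2 \equiv 1 \pmod{p\,\mathcal{O}_K}
\end{equation*}
for all large $p \equiv 1 \pmod D$.

By ($iii$), all conjugates of the algebraic integers $(\lambda_p^2-1)/p$ have absolute value at most $5$. So these numbers lie in a finite set. By the Chebotarev density theorem, the continuous function
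\begin{equation*}
B(\sigma) = \frac{(\operatorname{tr}\rho(\sigma))^2 - 1}{\det\rho(\sigma)}
\end{equation*}
takes finitely many values on $\mathrm{Gal}(\overline{\Q}/\Q(e(1/D)))$. Hence it equals $B(1) = 3$ on an open subgroup $H$. For $\sigma \in H$ let $\tau$ and $\Delta$ be the trace and determinant of $\rho(\sigma)$. The equations $B(\sigma) = B(\sigma^2) = 3$ read
\begin{equation*}
\tau^2 = 1+3\Delta, \qquad (\tau^2 - 2\Delta)^2 = 1+3\Delta^2.
\end{equation*}
Thus $(1+\Delta)^2 = 1+3\Delta^2$, so $\Delta = 1$. But on $H$ the determinant of $\rho$ is the $\ell$-adic cyclotomic character, which is nontrivial on every open subgroup. This contradiction completes the proof.
\end{proof}

\section{From values to asymptotic expansions}
So far we have used only values at roots of unity. To obtain agreement to infinite order we use the familiar principle that, for large primes $p$, the value at $\xi\zeta_p$ determines the Taylor expansion at $\xi$ modulo $p$. Here $\zeta_p = e(1/p)$. For each $p$ we fix an embedding $\overline{\Q} \subset \overline{\Q}_p$, and we write $\pi_p = \zeta_p - 1$, so that $|\pi_p|_p = p^{-1/(p-1)}$.

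Let $\nu \in \{0,1\}$, let $t$ be a positive integer, and let $\chi$ be a periodic function with algebraic values. We call
\begin{equation*}
\vartheta(q) = \sum_{n \geq 1} n^\nu\chi(n)q^{tn^2}
\end{equation*}
\emph{cuspidal} if $C_\xi(n) = \chi(n)\xi^{tn^2}$ has mean value zero for every root of unity $\xi$. In that case $L(s,C_\xi) = \sum C_\xi(n)n^{-s}$ is entire, and by the Mellin transform argument of \cite[\S3]{La-Za1},
\begin{equation} \label{expansion}
\vartheta(\xi e^{-s}) \sim \sum_{j \geq 0} L(-\nu-2j,C_\xi)\frac{(-ts)^j}{j!} \qquad (s \to 0^+).
\end{equation}
We write $\vartheta(\xi)$ for the constant term, and $\sum_j \vartheta_jY^j$ for the expansion rewritten in the variable $Y = e^{-s}-1$.

\begin{lemma} \label{padic}
Let $\vartheta$ be cuspidal and fix $\xi$. For all large primes $p$, every $\vartheta_j$ is $p$-integral and $\vartheta(\xi\zeta_p) = \sum_{j \geq 0}\vartheta_j\pi_p^j$ in $\overline{\Q}_p$.
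\end{lemma}

\begin{proof}
Let $C = C_\xi$ have period $c$. Since its mean value is zero,
\begin{equation*}
R(Z) = \sum_{n \geq 1}C(n)Z^n = \frac{P(Z)}{1+Z+\cdots+Z^{c-1}}
\end{equation*}
for a polynomial $P$. For large $p$ this is a power series in $Z-1$ with $p$-integral coefficients. So $R(Z) = \int_{\Z_p}Z^n\,d\kappa(n)$ for a measure $\kappa$ with $p$-integral values \cite[\S12.2]{Wa1}. For $\omega^p = 1$ and $i \geq 0$ we have
\begin{equation*}
\int n^i\omega^n\,d\kappa(n) = \Big(Z\frac{d}{dZ}\Big)^iR(Z)\Big|_{Z=\omega} = L\big(-i,C(n)\omega^n\big).
\end{equation*}
By linearity, $\omega^n$ may be replaced by any function of period $p$. Together with \eqref{expansion}, this gives
\begin{equation*}
\vartheta(\xi\zeta_p) = \int n^\nu\zeta_p^{tn^2}\,d\kappa(n), \qquad \vartheta_j = \int n^\nu\binom{tn^2}{j}\,d\kappa(n).
\end{equation*}
The lemma follows from the expansion $\zeta_p^{tn^2} = \sum_j\binom{tn^2}{j}\pi_p^j$, which converges uniformly on $\Z_p$.
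\end{proof}

Now let $F \in \Hab_m$ and $G(q) = q^aF(q^M)$. Call a root of unity $\xi$ \emph{admissible} if the order of $\xi^M$ is prime to $m$.

\begin{proposition} \label{allorders}
Let $\Theta$ be a linear combination, with algebraic coefficients, of cuspidal partial theta series. Let $\xi$ be admissible, and suppose that
\begin{equation*}
|G(\xi\zeta_p) - \Theta(\xi\zeta_p)|_p \leq p^{-1/2}
\end{equation*}
for all large primes $p$. Then $G \ ``=" \ \Theta$ at $\xi$.
\end{proposition}

\begin{proof}
Write $G(\xi(1+Y)) = \sum_j G_jY^j$, and let $\Theta_j$ be the corresponding coefficients for $\Theta$. Suppose that $j$ is the least index with $G_j \neq \Theta_j$. For each large $p$, a single Laurent polynomial over $\Z[1/m]$ has the same value as $G$ at $\xi\zeta_p$ and the same Taylor coefficients $G_0,\dots,G_j$ at $\xi$. Combining this with Lemma \ref{padic}, we get
\begin{equation*}
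G(\xi\zeta_p) - \Theta(\xi\zeta_p) \equiv (G_j - \Theta_j)\pi_p^j \pmod{\pi_p^{j+1}}.
\end{equation*}
The nonzero algebraic number $G_j - \Theta_j$ is a $p$-adic unit for large $p$. So the left side has absolute value $p^{-j/(p-1)}$, which exceeds $p^{-1/2}$ when $p$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $F$, $\alpha$ and $\Phi$ be as in the theorem, with $v(\gamma) = \leg{c}{d}$ on $\Gamma(N_0)$. Choose a perfect square $M$ divisible by $N_0$ and by the denominator of $\alpha$. Put
\begin{equation*}
N = MN_0, \qquad G(q) = q^{\alpha M}F(q^M), \qquad \varphi(x) = \Phi_1(Mx).
\end{equation*}
Then $\varphi(x) = G(e(x))$ whenever $e(x)$ is admissible. For $\gamma \in \Gamma_1(N)$ we have $M\gamma x = \gamma'(Mx)$, where $\gamma' = \left(\begin{smallmatrix} a & Mb \\ c/M & d\end{smallmatrix}\right) \in \Gamma(N_0)$, and $\leg{c/M}{d} = \leg{c}{d}$. So taking the first component and rescaling by $M$ carries cusp forms to $S_k(N)$ and modular functions on $\Q$ to $\mathcal{E}_w(N)$.

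Note also that $F$ is determined by its Taylor expansions at the roots of unity of order prime to $m$, since $\Z[1/m][q]/(P)$ embeds in $\C[q]/(P)$ for monic $P$.

\subsection{Positive weight}
By Proposition \ref{structure},
\begin{equation} \label{decomposition}
\varphi = \widetilde f + E, \qquad f \in S_{2-w}(N), \quad E \in \mathcal{E}_w(N).
\end{equation}
There are three cases.
\begin{itemize}
\item[($i$)] If $w \geq 5/2$, then $f=0$.
\item[($ii$)] If $w = 3/2$, then by the theorem of Serre and Stark \cite[Theorems A and B]{Se-St1}, $f$ is a linear combination of cusp forms $\sum_{n \geq 1}\chi(n)e(tn^2z)$ with $\chi$ an even Dirichlet character.
\item[($iii$)] If $w = 1/2$, then $\varphi$ is integral on $X$. By Proposition \ref{heckeprop}, $f$ is a linear combination of series $\sum_{n \geq 1}n\chi(n)e(tn^2z)$ with $\chi$ an odd Dirichlet character.
\end{itemize}
In the last two cases put $\nu = w - \frac12$. For each of these theta series, $\vartheta(q) = \sum_{n \geq 1} n^\nu\chi(n)q^{tn^2}$ is cuspidal in the sense of Section 4. For $\nu=0$ this is because $C_\xi$ is odd. For $\nu=1$ it is because the mean value of $C_\xi$ is proportional to the leading term of the cusp form at the corresponding cusp. Moreover,
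\begin{equation*}
\sum_{n \geq 1} n^{1-\nu}\chi(n)e(tn^2x)(tn^2)^{-s}\,\Big|_{s=1-w} = t^{\nu-1/2}L(-\nu,C_{e(x)}) = t^{\nu - 1/2}\vartheta(e(x)).
\end{equation*}
Thus \eqref{decomposition} and Lemma \ref{Elemma} give
\begin{equation} \label{values}
G(e(x)) = \sum_i c_i\vartheta_i(e(x)) + \den(x)^w\epsilon(x)
\end{equation}
for admissible $e(x)$. Here the $\vartheta_i$ are cuspidal, $c_i \in \C$, and $\epsilon$ takes finitely many values. The sum is empty in case ($i$).

The numbers $G(e(x))$, $\vartheta_i(e(x))$ and $\den(x)^w$ are algebraic. Applying a $\overline{\Q}$-linear projection $\C \to \overline{\Q}$ to \eqref{values}, we may assume that the $c_i$ and the values of $\epsilon$ are algebraic too. Put $\Theta = \sum_i c_i\vartheta_i$. For fixed $x$ and large $p$ we have $\den(x+1/p) = p\den(x)$, so the last term of \eqref{values} at $x+1/p$ has $p$-adic absolute value at most $p^{-w} \leq p^{-1/2}$. By Proposition \ref{allorders},
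\begin{equation} \label{Gstrange}
G(q) \ ``=" \ \Theta(q)
\end{equation}
at all admissible roots of unity.

In case ($i$) this gives $F=0$, which is excluded. In the other cases, note that $G(\omega q) = \omega^{\alpha M}G(q)$ whenever $\omega^M = 1$. Averaging \eqref{Gstrange} over these $\omega$, we may discard all terms of $\Theta$ whose exponent is not congruent to $\alpha M$ modulo $M$. The coefficient functions remain periodic and keep their parity. Dividing by $q^{\alpha M}$ and replacing $q^M$ by $q$ gives \eqref{general}. \qed

\subsection{Negative weight}
Now let $w<0$ and $m=1$. We show that $F=0$. We have
\begin{equation} \label{contraction}
\Phi(x) = h_S(x) + v(S)^{-1}x^{-w}\Phi(-1/x),
\end{equation}
and $|x|^{-w} \leq 2^w < 1$ for $|x| \leq 1/2$. Since $|\Phi|$ is periodic, induction on the denominator shows that $\Phi$ is bounded.

For real $x$ let $\Omega(x)$ be the upper limit of $|\Phi(t) - \Phi(t')|$ as rationals $t,t' \neq x$ tend to $x$. This function is bounded and periodic. By \eqref{contraction}, $\Omega(0) = 0$ and $\Omega(x) = |x|^{-w}\Omega(-1/x)$ for $x \neq 0$. Hence $\sup\Omega \leq 2^w\sup\Omega$, and so $\Omega=0$. The limits of $\Phi$ therefore define a continuous function on $\R$ with the same period functions as $\Phi$. (Compare \cite{Be-Dr1}.) It follows that
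\begin{equation*}
\varphi = \varphi_0 + E,
\end{equation*}
where $\varphi_0$ is continuous of period $1$ and $E \in \mathcal{E}_w(N)$.

By Lemma \ref{Elemma}, $E(j/p) = O(p^w)$ for $p \nmid j$. So for each integer $n$, the numbers
\begin{equation*}
\frac1p\sum_{j \bmod p}\varphi(j/p)e(-nj/p)
\end{equation*}
tend to the $n$th Fourier coefficient of $\varphi_0$ as $p \to \infty$. These numbers are coefficients of $G$ modulo $q^p-1$, and so they are integers. Thus $\varphi_0$ has integer Fourier coefficients and is a trigonometric polynomial.

Take $\gamma \in \Gamma_1(N)$ with $c \neq 0$. Since $\varphi_0$ and its period function are smooth, so is $(cx+d)^{-w}\varphi_0(\gamma x)$. This function is $O(|cx+d|^{-w})$ near $x = -d/c$. As $-w$ is not an integer, it is even $o(|cx+d|^{-w})$. So the periodic function $\varphi_0$ tends to $0$ at infinity, and $\varphi_0=0$.

Finally, $G(e(x+1/p)) = (p\den(x))^w\epsilon$ for large $p$, with $\epsilon$ in a fixed finite set. The left side is an algebraic integer and $w<0$, so it must vanish for all large $p$. Proposition \ref{allorders} with $\Theta=0$ gives $F=0$. This completes the proof of Theorem \ref{main}. \qed

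\subsection{Proof of Corollary \ref{iff}}
One direction is Theorem \ref{main}. The other goes back to \cite{La-Za1,Za1}, and we only check it against our definition. Suppose that $F \in \Hab$ satisfies \eqref{general} at all roots of unity, and put
\begin{equation*}
f(z) = \frac12\sum_{i=1}^r\beta_i^{1/2-\nu}\sum_{n \in \Z}n^{1-\nu}\chi_i(n)e(\beta_in^2z).
\end{equation*}
This is a modular form of weight $3/2-\nu$ with multiplier $\leg{c}{d}$ on some $\Gamma(N_0)$ \cite[\S2]{Sh1}, and we may take $24 \mid N_0$. For $\nu=0$ it is a cusp form. For $\nu=1$, its leading term at $x \in \Q$ is proportional to the mean value of $\sum_i\beta_i^{-1}\chi_i(n)e(\beta_in^2x)$. So is the polar term of the right side of \eqref{general} at $e(x)$, and this term vanishes. Thus $f$ is a cusp form in both cases.

The transforms of $f$ under $\SL_2(\Z)$ span a finite-dimensional space. They all have the same multiplier on $\Gamma(N_0)$, because this group is normal and $\leg{c}{d}$ is the restriction of the eta multiplier. So a suitably scaled orthonormal basis gives a vector-valued cusp form with congruence multiplier and first component $f$. Its Eichler integral is quantum modular by \eqref{period}. By the computation in Section 5.1, the first component of this integral is a nonzero constant multiple of $e(\alpha x)F(e(x))$. \qed

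\section{Conclusion}
We end with three comments on the hypotheses. First, in positive weight the proof uses only that the period functions are $C^1$, but it does use this at every real point. Several of the families in \cite{Lo1} come from theta functions which are not cusp forms, and then the period functions have singularities. Theorem \ref{main} does not address this situation. An extension would have to account for the Eichler integrals of Eisenstein series.

Second, the congruence condition is essential to our argument, both for the Hecke operators and for the theorem of Serre and Stark. We do not know whether it can be dropped. It would be interesting to decide whether a quantum modular form in $\Hab$ can have a noncongruence multiplier.

Finally, we have said nothing about weight $1$. There the Habiro ring contains quantum modular forms of a different kind, such as Ramanujan's series
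\begin{equation*}
\sigma(q) = 1 + \sum_{n \geq 0}(-1)^nq^{n+1}(q)_n,
\end{equation*}
which is attached to a Maass form coming from $\Q(\sqrt6)$ \cite{Za2}. The natural analogue of Theorem \ref{main} would say that all such examples come from two-dimensional Artin representations.

\begin{thebibliography}{99}

\bibitem{Be-Dr1} S. Bettin and S. Drappeau, On quantum modular forms of non-zero weights, arXiv:2210.07854.

\bibitem{Br-Ro1} K. Bringmann and L. Rolen, Half-integral weight Eichler integrals and quantum modular forms, \emph{J. Number Theory} \textbf{161} (2016), 240--254.

\bibitem{Br-Ch-Di1} R. Bruggeman, Y. Choie and N. Diamantis, Holomorphic automorphic forms and cohomology, \emph{Mem. Amer. Math. Soc.} \textbf{253} (2018), no. 1212.

\bibitem{Br-Fu1} J. H. Bruinier and J. Funke, On two geometric theta lifts, \emph{Duke Math. J.} \textbf{125} (2004), 45--90.

\bibitem{Ci1} B. Cipra, On the Niwa--Shintani theta-kernel lifting of modular forms, \emph{Nagoya Math. J.} \textbf{91} (1983), 49--117.

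\bibitem{De1} P. Deligne, La conjecture de Weil. I, \emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem{Di-Sh1} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.

\bibitem{Go-Os1} A. Goswami and R. Osburn, Quantum modularity of partial theta series with periodic coefficients, \emph{Forum Math.} \textbf{33} (2021), 451--463.

\bibitem{Gu-Ke-Ro1} P. Guerzhoy, Z. Kent and L. Rolen, Congruences for Taylor expansions of quantum modular forms, \emph{Res. Math. Sci.} \textbf{1} (2014), Art. 17.

\bibitem{Ha1} K. Habiro, Cyclotomic completions of polynomial rings, \emph{Publ. Res. Inst. Math. Sci.} \textbf{40} (2004), 1127--1146.

\bibitem{Ha2} K. Habiro, A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres, \emph{Invent. Math.} \textbf{171} (2008), 1--81.

\bibitem{Hi1} K. Hikami, $q$-series and $L$-functions related to half-derivatives of the Andrews--Gordon identity, \emph{Ramanujan J.} \textbf{11} (2006), 175--197.

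\bibitem{Hu-Le1} V. Huynh and T. T. Q. L\^e, On the colored Jones polynomial and the Kashaev invariant, arXiv:math/0503296.

\bibitem{Kn-Ma1} M. Knopp and H. Mawi, Eichler cohomology theorem for automorphic forms of small weights, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 395--404.

\bibitem{Ko1} N. Koblitz, \emph{Introduction to Elliptic Curves and Modular Forms}, 2nd ed., Springer, 1993.

\bibitem{La-Za1} R. Lawrence and D. Zagier, Modular forms and quantum invariants of $3$-manifolds, \emph{Asian J. Math.} \textbf{3} (1999), 93--107.

\bibitem{Le1} S. Lee, Quantum modular forms and Hecke operators, \emph{Res. Number Theory} \textbf{4} (2018).

\bibitem{Le-Za1} J. Lewis and D. Zagier, Period functions for Maass wave forms. I, \emph{Ann. of Math.} \textbf{153} (2001), 191--258.

\bibitem{Lo1} J. Lovejoy, Bailey pairs and strange identities, \emph{J. Korean Math. Soc.} \textbf{59} (2022), 1015--1045.

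\bibitem{Lo-Os-St1} J. Lovejoy, R. Osburn and M. Storzer, Bailey pairs, Eichler integrals and unified Witten--Reshetikhin--Turaev invariants, arXiv:2605.15740.

\bibitem{Se-St1} J.-P. Serre and H. M. Stark, Modular forms of weight $1/2$, in \emph{Modular Functions of One Variable VI}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 27--67.

\bibitem{Sh1} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} \textbf{97} (1973), 440--481.

\bibitem{St1} J. Sturm, Theta series of weight $3/2$, \emph{J. Number Theory} \textbf{14} (1982), 353--361.

\bibitem{Wa1} L. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{Za1} D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, \emph{Topology} \textbf{40} (2001), 945--960.

\bibitem{Za2} D. Zagier, Quantum modular forms, in \emph{Quanta of Maths}, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 659--675.

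\end{thebibliography}
\end{document}
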